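\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}
\def\Bc{\overline{\mathcal{B}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{\bf A reverse isoperimetric inequality for the Wiener sausage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\xi$ be a Brownian motion in $d\geq 2$ dimensions, let $K\subset\R^d$ be compact and let $B$ be a ball with the same capacity as $K$ (Newtonian if $d\geq3$, logarithmic if $d=2$). We prove that
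$\E[\vol(\cup_{s\leq t}(\xi(s)+K))]\leq \E[\vol(\cup_{s\leq t}(\xi(s)+B))]$ for every $t$, and we determine the cases of equality. This is the upper counterpart of the isoperimetric inequality of Peres and Sousi, and it is asymptotically exact for every $K$. The proof rests on a variational formula for the expected volume at a fixed time. We also answer the three open questions of Peres and Sousi.
\newline
\newline
\emph{Keywords and phrases.} Brownian motion, Wiener sausage, capacity, time change, mass transport.
\newline
MSC 2020 \emph{subject classifications.} Primary 60J65, 31B15; Secondary 60D05, 60E15, 35K05.
\end{abstract}

\section{Introduction}

Throughout, $\xi$ is a standard Brownian motion in $\R^d$. For an open or compact set $K$, we denote the Wiener sausage and its expected volume by
\[
W_t(K)=\cup_{s\leq t}(\xi(s)+K),\qquad m_t(K)=\E[\vol(W_t(K))].
\]
We write $\B(x,r)$ and $\Bc(x,r)$ for the open and closed balls, and $\omega(d)$ for the volume of the unit ball.

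Two classical quantities govern $m_t(K)$. At $t=0$ it is the volume of $K$. For large $t$ and $d\geq3$ it is asymptotic to $t\,\capa(K)$, where $\capa$ is the Newtonian capacity, by the theorem of Kesten, Spitzer and Whitman (see \cite{Spitzer}). Peres and Sousi \cite{PS} found the best lower bound in terms of the first quantity: if $A$ is open and $B$ is a ball of the same volume, then
\begin{equation}\label{eq:PS}
m_t(A)\geq m_t(B)\quad\text{for all } t.
\end{equation}
Their theorem allows the set to vary with time. It was extended to L\'evy processes in \cite{DSS}, and an approach through parabolic equations is given in \cite{Dareiotis}.

There is no upper bound in terms of volume, since a set of volume zero can have arbitrarily large capacity. We show that the second quantity gives a sharp upper bound at every fixed time, and that the extremal set is again the ball.

For compact $K\subset\R^d$ with $d\geq2$, let $r(K)$ be the radius of the ball that has the same capacity as $K$. Capacity is Newtonian when $d\geq3$ and logarithmic when $d=2$.

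\begin{theorem}\label{thm:main}
Let $d\geq 2$ and let $K\subset\R^d$ be a compact set with $r=r(K)>0$. Then for all $t>0$ we have
\[
\E\left[\vol\left(\cup_{s\leq t}(\xi(s)+K)\right)\right]\leq
\E\left[\vol\left(\cup_{s\leq t}\Bc(\xi(s),r)\right)\right].
\]
For any given $t>0$, equality holds if and only if $K$ contains a ball of radius $r$.
\end{theorem}

No regularity or connectedness of $K$ is assumed. By monotone convergence the inequality extends to open sets $A$, with $r(A)$ the supremum of $r(K)$ over compact $K\subset A$. Together with \eqref{eq:PS}, it places $m_t(A)$ at all times between the value for the ball of equal volume and the value for the ball of equal capacity.

\begin{corollary}\label{cor}
{\rm (a)} For every compact $K\subset\R^3$ and all $t>0$,
\begin{equation}\label{eq:three}
m_t(K)\leq \capa(K)\,t+\frac{4}{(2\pi)^{3/2}}\,\capa(K)^2\sqrt t+\frac{1}{6\pi^2}\,\capa(K)^3 .
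\end{equation}
{\rm (b)} For all $d\geq2$ and $t>0$, the ball maximizes $m_t$ among compact sets of a given diameter.
\end{corollary}

\begin{remark}
Spitzer \cite{Spitzer} proved that for every compact $K\subset\R^3$, the first two terms on the right side of \eqref{eq:three} give $m_t(K)$ up to an error $o(\sqrt t)$ as $t\to\infty$. So \eqref{eq:three} turns his expansion into an upper bound valid for all sets and all times, and the ball shows that the remainder is optimal. In the plane, every term of the expansion of $m_t(K)/t$ in powers of $1/\log t$ depends on $K$ only through $r(K)$; see \cite{Spitzer,LeGall}. The two sides of Theorem~\ref{thm:main} then agree to all these orders.
\end{remark}

\begin{remark}
If $t$ is replaced by an independent exponential time of rate $\mu$, then the expected volume is the infimum of $\int(\phi^2+|\nabla\phi|^2/2\mu)$ over test functions with $\phi\geq1$ on $K$. In that case the inequality follows from the transplantation method of P\'olya and Szeg\H{o} \cite{PoSz} and Hersch \cite{Hersch}, which uses test functions that are constant on the equipotential surfaces of $K$. An inequality between Laplace transforms, however, does not imply one at fixed times. Other stationary problems in which the ball is a maximizer for given capacity are studied by Clark and Laugesen \cite{CL} and by Deng \cite{Deng}. We know of no earlier result of this kind for the sausage at a fixed time.
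\end{remark}

Three questions are posed at the end of \cite{PS}. The first is whether the time-dependent form of \eqref{eq:PS} holds in the sense of stochastic domination. The second, repeated in \cite{DSS}, is whether a drift increases the expected volume of the sausage of an arbitrary open set. The third is whether a drift increases the expected volume of the convex hull of the path. The answers are no, no and yes. The second answer becomes yes when the motion is replaced by a bridge.

\begin{theorem}\label{thm:questions}
\begin{enumerate}
\item[\rm (a)] For every $d\geq2$ there are $t,\alpha>0$ and nonempty bounded convex open sets $(D_s)_{s\leq t}$ such that, with $B_s$ the ball centered at $0$ of the same volume as $D_s$,
\[
\P\left(\vol(\cup_{s\leq t}(\xi(s)+D_s))\geq\alpha\right)<\P\left(\vol(\cup_{s\leq t}(\xi(s)+B_s))\geq\alpha\right).
\]
\item[\rm (b)] For every $d\geq2$ there are $t>0$, a bounded open set $D$ and a step function $f$ such that
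\[
\E\left[\vol(\cup_{s\leq t}(\xi(s)+f(s)+D))\right]<m_t(D).
\]
\item[\rm (c)] Let $d\geq1$ and let $\beta$ be a Brownian bridge from $0$ to $0$ of duration $t$. For every open set $D$, every $f:[0,t]\to\R^d$ and every $\lambda>0$,
\[
\E\left[e^{-\lambda\,\vol(\cup_{s\leq t}(\beta(s)+f(s)+D))}\right]\leq
\E\left[e^{-\lambda\,\vol(\cup_{s\leq t}(\beta(s)+D))}\right].
\]
In particular the expected volume is smallest when $f=0$.
\item[\rm (d)] For every $d\geq1$ and every $f:[0,t]\to\R^d$, the volume of the convex hull of $(\xi+f)[0,t]$ stochastically dominates the volume of the convex hull of $\xi[0,t]$.
\end{enumerate}
\end{theorem}

The main step towards Theorem~\ref{thm:main} is a substitute for Dirichlet's principle that works at a fixed time. In it, the role of the test function is played by a clock. Let $\P_x$ be the law of Brownian motion started at $x$, and let $\tau=\inf\{s\geq0:\xi(s)\in K\}$. Given a continuous function $w:K^{\mathrm c}\to[0,\infty)$, we set
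\begin{equation}\label{eq:clock}
A=\int_0^\tau w(\xi(s))\,ds .
\end{equation}
We call $w$ \emph{admissible} if $\P_x(\tau<\infty,\,A=\infty)=0$ for all $x$.

\begin{proposition}\label{prop:clock}
Let $K\subset\R^d$ be compact, let $w$ be admissible, and under $\P_x$ let $A'$ be an independent copy of $A$. Then for all $t>0$ we have
\begin{equation}\label{eq:variational}
m_t(K)\leq\int_{\R^d}\P_x(A+A'\leq t)\,dx+\int_{K^{\mathrm c}}w(x)\,\P_x(A\leq t<A+A')\,dx .
\end{equation}
Equality holds for $w\equiv1$. Hence $m_t(K)$ is the minimum of the right side over admissible $w$.
\end{proposition}

We prove Proposition~\ref{prop:clock} in Section~\ref{sec:transport}. In Section~\ref{sec:main} we choose a clock under which the exterior of $K$ looks like the exterior of a ball, and deduce Theorem~\ref{thm:main}. Section~\ref{sec:potential} supplies the routine potential theory used there. Theorem~\ref{thm:questions} is proved in Section~\ref{sec:questions}, independently of the rest. Section~\ref{sec:conclusion} lists what remains open.

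\section{Mass transport and proof of Proposition~\ref{prop:clock}}\label{sec:transport}

The idea is as follows. An excursion away from $K$ that lasts for time $\zeta$ and ends in $K$ contributes $\min(\zeta,t)$ to $m_t(K)$. We bound this by $\zeta$ if the excursion is short according to the clock \eqref{eq:clock}, and by $t$ if it is long. To avoid excursion theory, we use the mass transport principle (see for instance \cite{BLPS}) on the time axis.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:clock}}]
Under $\P_x$ we extend $\xi$ to all real times, letting $(\xi(-s))_{s\geq0}$ be an independent Brownian motion started at $x$. Let $\mathbf P=\int\P_x\,dx$, and let $\mathbf E$ denote integration against this $\sigma$-finite measure. Write $p_s$ for the density of $\xi(s)$ under $\P_0$. For $s_1<\dots<s_n$, the vector $(\xi(s_1),\dots,\xi(s_n))$ has density $\prod_{i<n}p_{s_{i+1}-s_i}(x_{i+1}-x_i)$ under $\mathbf P$. Therefore $\mathbf P$ is invariant under the shifts $\theta_s\xi=\xi(s+\cdot)$. By Fubini's theorem and the symmetry of Brownian motion,
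\begin{equation}\label{eq:hitting}
m_t(K)=\int_{\R^d}\P_x(\tau\leq t)\,dx=\mathbf P(\tau\leq t).
\end{equation}

Let $\sigma=\sup\{s\leq0:\xi(s)\in K\}$, with $\sup\emptyset=-\infty$. We realize the independent copy of $A$ as $A'=\int_\sigma^0w(\xi(s))\,ds$. Consider the event
\[
H=\{\tau<\infty,\ A<\infty,\ A+A'>t\}.
\]
On $H$ we have $\xi(0)\notin K$, since otherwise $A=A'=0$. Define
\[
F=\1(H,\ \tau\leq t),\qquad G=w(\xi(0))\,\1(H,\ A\leq t),
\]
where $G=0$ outside $H$. Since $w$ is admissible,
\begin{equation}\label{eq:split}
\mathbf P(\tau\leq t)\leq\mathbf P(A+A'\leq t)+\mathbf E[F].
\end{equation}
The first term on the right is the first integral in \eqref{eq:variational}, and $\mathbf E[G]$ is at most the second. So it suffices to prove that $\mathbf E[F]\leq\mathbf E[G]$.

For $s\in\R$, let $C_s$ be the event that $\xi$ avoids $K$ during the closed interval with endpoints $0$ and $s$. Fix a path in $H$. Then $C_s$ occurs exactly when $s\in(\sigma,\tau)$. For such $s$ the shifted path $\theta_s\xi$ is also in $H$, because $w$ is locally bounded on $K^{\mathrm c}$ and the shift does not change $A+A'$. Moreover
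\[
\tau\circ\theta_s=\tau-s,\qquad A\circ\theta_s=a(s):=\int_s^\tau w(\xi(u))\,du .
\]
The first identity gives
\begin{equation}\label{eq:F}
\int_\R \1(C_s)\,F\circ\theta_s\,ds=\min(\tau-\sigma,t)\leq t\quad\text{on }H .
\end{equation}
The function $a$ is continuously differentiable and nonincreasing on $(\sigma,\tau)$. It tends to $A+A'>t$ at the left end and to $0$ at the right end. Hence
\begin{equation}\label{eq:G}
\int_\R \1(C_s)\,G\circ\theta_s\,ds=\int_\sigma^\tau(-a'(s))\,\1(a(s)\leq t)\,ds=t\quad\text{on }H .
\end{equation}
Both $F$ and $G$ vanish outside $H$, and $\1(C_s)\circ\theta_{-s}=\1(C_{-s})$. Using \eqref{eq:G}, then shift invariance, and then \eqref{eq:F}, we obtain
\[
t\,\mathbf E[F]=\int_\R\mathbf E\left[F\,\1(C_s)\,G\circ\theta_s\right]ds
=\int_\R\mathbf E\left[G\,\1(C_{-s})\,F\circ\theta_{-s}\right]ds\leq t\,\mathbf E[G].
\]
This proves \eqref{eq:variational}. If $w\equiv1$, then $A=\tau$ and the two probabilities in \eqref{eq:variational} add up to $\P_x(\tau\leq t)$. The second one vanishes for $x\in K$, so equality follows from \eqref{eq:hitting}.
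\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first introduce a function that plays for $K$ the role that $|x|$ plays for a ball. The facts recalled here can be found in \cite{PortStone}, and for $d=2$ in \cite{Ransford}.

Let $K$ be compact with $r=r(K)>0$. Let $\Omega$ be the unbounded component of $K^{\mathrm c}$ and put $\widehat K=\Omega^{\mathrm c}$. For $d\geq3$ let $h(x)=\P_x(\tau<\infty)$, so that $h(x)\sim(r/|x|)^{d-2}$ at infinity. For $d=2$ let $g$ be the Green function of $\Omega$ with pole at infinity, extended by $0$ on $\widehat K$, so that $g(x)=\log(|x|/r)+o(1)$ at infinity. We define
\begin{equation}\label{eq:R}
R(x)=\begin{cases} r\,h(x)^{-1/(d-2)}, & d\geq3,\\ r\,e^{g(x)}, & d=2,\end{cases}
\qquad\qquad V(\rho)=\vol(\{R\leq\rho\}).
\end{equation}
The sets $K$ and $\widehat K$ have the same $r$ and the same $R$. The function $R$ is locally bounded, equals $r$ on $\widehat K$, is real analytic and greater than $r$ on $\Omega$, and satisfies $R(x)/|x|\to1$ at infinity. Since $h$ and $g$ are harmonic in $\Omega$, we have
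\begin{equation}\label{eq:laplace}
\Delta R=\frac{d-1}{R}\,|\nabla R|^2\quad\text{in }\Omega .
\end{equation}
We call $K$ \emph{regular} if $K=\widehat K$ and $R$ is continuous on $\R^d$.

For $\rho\geq0$, let $T_\rho$ be the first time at which a Brownian motion started at distance $\rho$ from the origin is in $\Bc(0,r)$. Let $T'_\rho$ be an independent copy, and set
\[
q(\rho)=\P(T_\rho+T_\rho'\leq t),\qquad \psi(\rho)=\P(T_\rho\leq t<T_\rho+T_\rho').
\]
Then $q=1$ and $\psi=0$ on $[0,r]$, and \eqref{eq:hitting} gives
\begin{equation}\label{eq:ball}
m_t(\Bc(0,r))=\int_{\R^d}q(|y|)\,dy+\int_{|y|>r}\psi(|y|)\,dy .
\end{equation}
The function $q$ is positive and tends to $0$ at infinity. It is also strictly decreasing on $[r,\infty)$. Indeed, for $r\leq a<b$ the strong Markov property gives $q(b)\leq c^2q(a)$, where $c<1$ is the probability of getting from distance $b$ to distance $a$ by time $t$.

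\begin{lemma}\label{lem:bessel}
Let $K$ be regular and let $w=|\nabla R|^2$. Then $w$ is admissible, and under $\P_x$ the random variable $A$ of \eqref{eq:clock} has the law of $T_{R(x)}$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
For $x\in K$ both variables vanish, so let $x\in\Omega$. Put $A_s=\int_0^sw(\xi(u))\,du$ for $s<\tau$. The function $w$ is real analytic and not identically zero on the connected set $\Omega$, so its zeros have Lebesgue measure zero. Hence $A_s$ is a.s.\ strictly increasing. By It\^o's formula and \eqref{eq:laplace},
\[
R(\xi(s))=R(x)+\int_0^s\nabla R(\xi(u))\cdot d\xi(u)+\int_0^s\frac{d-1}{2R(\xi(u))}\,dA_u,\qquad s<\tau .
\]
By the Dambis--Dubins--Schwarz theorem, the stochastic integral equals $\gamma(A_s)$ for a linear Brownian motion $\gamma$, defined on a possibly larger space. Let $Z$ be the $d$-dimensional Bessel process started at $R(x)$ and driven by $\gamma$. Its drift is Lipschitz away from $0$, so pathwise uniqueness gives
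\[
R(\xi(s))=Z(A_s)\quad\text{for all }s<\tau .
\]
In particular $Z>r$ on $[0,A)$.

Suppose that $\tau<\infty$. By the continuity of $R$ we have $Z(u)\to r$ as $u\uparrow A$. A Bessel process has no finite limit at infinity, so $A<\infty$ and $A$ is the first time at which $Z$ hits $r$. This also proves admissibility.

The event $\tau=\infty$ has positive probability only for $d\geq3$. On it, $R(\xi(s))\to\infty$ by transience. Since $Z$ does not explode, it follows that $A=\infty$ and $Z$ never hits $r$. In both cases $A$ is the hitting time of $r$ by $Z$, which has the law of $T_{R(x)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We will show that for all $r<a<b$,
\begin{equation}\label{eq:deficit}
m_t(\widehat K)+\big(q(a)-q(b)\big)\big(\omega(d)a^d-V(b)\big)^+\leq m_t(\Bc(0,r)).
\end{equation}
Since $K\subset\widehat K$, this implies the inequality of the theorem.

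Suppose first that $K$ is regular. Proposition~\ref{prop:clock} and Lemma~\ref{lem:bessel} give
\[
m_t(K)\leq\int_{\R^d}q(R(x))\,dx+\int_\Omega \psi(R(x))\,|\nabla R(x)|^2\,dx .
\]
By Lemma~\ref{lem:levels}(b), the last integral is equal to the last integral in \eqref{eq:ball}. Therefore
\begin{equation}\label{eq:difference}
m_t(\Bc(0,r))-m_t(K)\geq\int_{\R^d}q(|y|)\,dy-\int_{\R^d}q(R(x))\,dx .
\end{equation}
For $\lambda\in(0,1)$ let $\rho_\lambda=\sup\{\rho:q(\rho)>\lambda\}$, which lies in $[r,\infty)$. Since $q$ is nonincreasing, the set $\{y:q(|y|)>\lambda\}$ has volume $\omega(d)\rho_\lambda^d$, while $\{x:q(R(x))>\lambda\}$ has volume at most $V(\rho_\lambda)$. So the right side of \eqref{eq:difference} is at least
\[
\int_0^1\big(\omega(d)\rho_\lambda^d-V(\rho_\lambda)\big)\,d\lambda .
\]
The integrand is nonnegative by Lemma~\ref{lem:levels}(a). For $q(b)\leq\lambda<q(a)$ we have $a\leq\rho_\lambda\leq b$, and then it is at least $\omega(d)a^d-V(b)$. This proves \eqref{eq:deficit} for regular sets.

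For general $K$, take the regular sets $K_n\supset\widehat K$ of Lemma~\ref{lem:approx}, and denote the associated objects by $r_n$, $V_n$ and $q_n$. We have $r_n\downarrow r$ and $\limsup_nV_n(b)\leq V(b)$. By continuity of paths, the hitting times of $\Bc(0,r_n)$ increase to the hitting time of $\Bc(0,r)$. Hence $q_n\to q$ pointwise and $m_t(\Bc(0,r_n))\to m_t(\Bc(0,r))$. Applying \eqref{eq:deficit} to $K_n$, using $m_t(\widehat K)\leq m_t(K_n)$ and letting $n\to\infty$, we obtain \eqref{eq:deficit} for $K$.

It remains to discuss equality. If $K$ contains a ball of radius $r$, then equality holds by monotonicity of $m_t$ and the inequality just proved.

Conversely, suppose that equality holds for some $t>0$. Then $m_t(K)=m_t(\widehat K)$. The set $\widehat K\setminus K$ is open, and from each of its points Brownian motion avoids $K$ up to time $t$ with positive probability. By \eqref{eq:hitting} this set must be empty, so $K=\widehat K$.

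Next, $q$ is strictly decreasing on $[r,\infty)$, so \eqref{eq:deficit} gives $V(b)\geq\omega(d)a^d$ whenever $r<a<b$. Letting $a\uparrow b$ we get $V(b)\geq\omega(d)b^d$ for all $b>r$. By Lemma~\ref{lem:levels}(c), the set $\widehat K$ contains a ball of radius $r$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
Sets of capacity zero are polar and have $m_t=0$, so we may assume that $r=r(K)>0$. For $d=3$ and $\rho\geq r$ we have $\P(T_\rho\leq t)=(r/\rho)\,\P(|\gamma(t)|\geq\rho-r)$, where $\gamma$ is a linear Brownian motion. Integrating over $\R^3$ gives
\[
m_t(\Bc(0,r))=2\pi rt+4r^2\sqrt{2\pi t}+\tfrac43\pi r^3 .
\]
Since $\capa(K)=2\pi r$, part (a) follows. Part (b) follows from the isodiametric inequality for capacity, which states that $r(K)\leq\mathrm{diam}(K)/2$; see \cite{PoSz}, and \cite{CL} for all dimensions.
\end{proof}

\section{Equipotential surfaces}\label{sec:potential}

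The two lemmas of this section are standard, and we include proofs for completeness. The notation is that of \eqref{eq:R}. We use the classical isocapacitary inequality: every compact $L\subset\R^d$ satisfies
\begin{equation}\label{eq:isocap}
\vol(L)\leq\omega(d)\,r(L)^d,
\end{equation}
and if $L$ is the closure of a bounded open set with smooth boundary, then equality holds only when $L$ is a ball. See \cite{PoSz}, and \cite{FMP} for a stronger statement in all dimensions $d\geq3$.

\begin{lemma}\label{lem:levels}
Let $K$ be compact with $r=r(K)>0$.
\begin{enumerate}
\item[\rm (a)] If $K$ is regular, then $V(\rho)\leq\omega(d)\rho^d$ for all $\rho\geq r$.
\item[\rm (b)] If $K$ is regular, then for every Borel function $\phi\geq0$,
\[
\int_\Omega\phi(R(x))\,|\nabla R(x)|^2\,dx=\int_{|y|>r}\phi(|y|)\,dy .
\]
\item[\rm (c)] If $V(\rho)\geq\omega(d)\rho^d$ for all large $\rho$, then $\widehat K$ contains a ball of radius $r$.
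\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof}]
(a) The set $L=\{R\leq\rho\}$ is compact, and by the maximum principle its complement has no bounded component. For $d\geq3$, the function $(\rho/R)^{d-2}$ is harmonic on $L^{\mathrm c}$, tends to $1$ on $\partial L$, and is asymptotic to $(\rho/|x|)^{d-2}$ at infinity. It is therefore the hitting probability of $L$, and $r(L)=\rho$. For $d=2$, in the same way $\log(R/\rho)$ is the Green function of $L^{\mathrm c}$, and again $r(L)=\rho$. Now apply \eqref{eq:isocap}.

(b) Let $\Gamma(\rho)=\log\rho$ for $d=2$ and $\Gamma(\rho)=-\rho^{2-d}/(d-2)$ for $d\geq3$. The function $\Gamma(R(x))-\Gamma(|x|)$ is harmonic near infinity and is $o(|x|^{2-d})$. Its mean over the sphere of radius $\ell$ has the form $c_1+c_2\Gamma(\ell)$, so it vanishes. Thus the flux of $\nabla\Gamma(R)$ through large spheres equals that of $\nabla\Gamma(|x|)$, namely $d\,\omega(d)$. If $\rho>r$ is a regular value of $R$, then $\{R\geq\rho\}$ is a closed subset of $\Omega$ with smooth compact boundary, and the divergence theorem gives
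\[
\int_{\{R=\rho\}}|\nabla R|\,dS=d\,\omega(d)\rho^{d-1}.
\]
By Sard's theorem this holds for almost every $\rho>r$. The coarea formula gives the claim.

(c) Since $R$ is locally bounded, we can choose a large regular value $\rho$ that exceeds the supremum of $R$ over a ball containing $\widehat K$ in its interior. Then $L=\{R\leq\rho\}$ is the closure of a bounded open set with smooth boundary. The argument in (a) applies to it and shows that $r(L)=\rho$. By assumption equality holds in \eqref{eq:isocap}, so $L=\Bc(x_0,\rho)$ for some $x_0$. Consequently $R(x)=|x-x_0|$ outside $L$. The real analytic function $R(x)^2-|x-x_0|^2$ then vanishes on all of the connected set $\Omega$. As $R>r$ on $\Omega$, we conclude that $\Bc(x_0,r)\subset\widehat K$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $K$ be compact with $r=r(K)>0$. There are regular compact sets $K_n\downarrow\widehat K$ such that $r_n\downarrow r$ and $\limsup_nV_n(b)\leq V(b)$ for every $b$.
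\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\Omega_n$ be the unbounded component of the complement of $K+\Bc(0,1/n)$, and let $K_n=\Omega_n^{\mathrm c}$. Each boundary point of $K_n$ lies in a closed ball of radius $1/n$ contained in $K_n$. So the cone condition holds and $K_n$ is regular. Every point of $\Omega$ can be joined to infinity by a path at positive distance from $K$, and hence $\Omega_n\uparrow\Omega$.

Capacity is continuous along decreasing sequences of compact sets, so $r_n\downarrow r$. For $d\geq3$ we have $h_n\downarrow h$, by transience and continuity of paths. For $d=2$ we have $g_n\uparrow g$, by the convergence of Green functions along increasing domains. Thus $R_n\to R$ pointwise. Also $R_n\geq(r/r_1)R_1$, so the sets $\{R_n\leq b\}$ lie in a fixed ball. Since $\limsup_n\1(R_n\leq b)\leq\1(R\leq b)$, Fatou's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:questions}}\label{sec:questions}

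In parts (c) and (d) no measurability of $f$ is needed. The volumes there do not change if $(s,f(s))$ is restricted to a countable dense subset of the graph of $f$, so they are random variables.

\begin{proof}[\textbf{Proof of (a)}]
Consider the following two boxes of volume $1$:
\[
D_0=(0,2)\times(0,\tfrac12)\times(0,1)^{d-2},\qquad D_t=(0,\tfrac12)\times(0,2)\times(0,1)^{d-2}.
\]
Let $X=\vol(D_0\cup(\xi(t)+D_t))$ and $Y=\vol(B_0\cup(\xi(t)+B_t))$. Then $X<2$ exactly when $\xi(t)$ lies in the difference set $D_0-D_t$, and $Y<2$ exactly when $\xi(t)\in B_0-B_t$. Hence, as $t\to\infty$,
\[
(2\pi t)^{d/2}\,\P(X<2)\to\tfrac{25}{16}\,2^d,\qquad (2\pi t)^{d/2}\,\P(Y<2)\to2^d .
\]
So we can fix $t$, and then $\alpha<2$, such that $\P(X<\alpha)>\P(Y<2)$.

For $0<s<t$ let $D_s=\B(0,\epsilon)$. Since $d\geq2$, the compact set $\xi[0,t]$ has volume zero a.s. Therefore $\vol(\cup_{s\leq t}(\xi(s)+D_s))$ decreases to $X$ as $\epsilon\downarrow0$. For small $\epsilon$ we get
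\[
\P\left(\vol(\cup_{s\leq t}(\xi(s)+D_s))<\alpha\right)>\P(Y<2)\geq\P\left(\vol(\cup_{s\leq t}(\xi(s)+B_s))<\alpha\right).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of (b)}]
We take a ball with an asymmetric cavity, and show that $f=0$ is not even a critical point. Let
\[
U_0=\{(x,y):0<y<x<\pi\},\qquad U=U_0\times(0,\pi)^{d-2},\qquad D=\B(0,L)\setminus\overline U,
\]
where $L$ is so large that $\overline U\subset\B(0,L)$. Let $t=s+s'$ with $s,s'>0$, and let $f=0$ on $[0,s]$ and $f=z$ on $(s,t]$.

Let $v_s(x)$ be the probability that Brownian motion from $x$ stays in $U$ up to time $s$, and $u_s(x)$ the probability that it visits $\B(0,L)$ by time $s$. For almost every $x$, the probability of avoiding $D$ up to time $s$ is $1-u_s(x)+v_s(x)$. Seen from $\xi(s)$, the two parts of the path are independent Brownian motions. The supports of $1-u_s$ and $v_{s'}$ are at positive distance, and likewise with $s$ and $s'$ exchanged. So for small $|z|$ the expected volume of the sausage with drift $f$ is
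\[
\Phi(z)=\int(u_s+u_{s'})\,dx-\int u_s(x)u_{s'}(x-z)\,dx-\int v_s(x)v_{s'}(x-z)\,dx .
\]
The functions $u_s$ are radial, continuous, smooth off a sphere, nonincreasing in $|x|$ and rapidly decaying. They are therefore bounded with integrable gradient. It follows that the middle term is a $C^1$ even function of $z$, whose gradient vanishes at $0$. Also $v_{s'}\in H_0^1(U)$. With $e=(1,-1,0,\dots,0)$ we obtain
\[
\partial_e\Phi(0)=\int_Uv_s\,\partial_ev_{s'}\,dx .
\]
It suffices to find $s,s'$ for which this is nonzero, since then $\Phi(z)<\Phi(0)$ for a small multiple $z$ of $e$. The last $d-2$ coordinates only contribute a positive factor, so we may take $U=U_0$.

The Dirichlet Laplacian on $U_0$ has the complete orthogonal system of eigenfunctions
\[
\phi_{jk}=\sin jx\,\sin ky-\sin kx\,\sin jy,\qquad j>k\geq1,
\]
with eigenvalues $j^2+k^2$. We have $v_s=\sum_\lambda e^{-\lambda s/2}\eta_\lambda$ in $H_0^1(U_0)$, where $\eta_\lambda$ is the projection of the constant $1$ on the eigenspace of $\lambda$. Suppose that $\int v_s\,\partial_ev_{s'}=0$ for all $s,s'$. By uniqueness of the coefficients of a Dirichlet series, applied first in $s$ and then in $s'$, we get $\int\eta_\lambda\,\partial_e\eta_{\lambda'}=0$ for all $\lambda,\lambda'$.

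The eigenvalues $5$ and $13$ are simple, with eigenfunctions
\[
\phi_{21}=2\sin x\sin y\,(\cos x-\cos y),\qquad \phi_{32}=\chi\,\phi_{21},\quad\text{where }\chi=1+4\cos x\cos y .
\]
Their integrals over $U_0$ are $-8/3$ and $-8/15$, so $\eta_5$ and $\eta_{13}$ are nonzero multiples of them. But integration by parts gives
\[
\int_{U_0}\phi_{21}\,\partial_e\phi_{32}=\frac12\int_{U_0}\phi_{21}^2\,\partial_e\chi=-2\int_{U_0}\phi_{21}^2\,\sin(x-y)<0,
\]
which is a contradiction.
\end{proof}

The next argument is modeled on the proof of Gaussian domination by Fr\"ohlich, Simon and Spencer \cite{FSS}.

\begin{proof}[\textbf{Proof of (c)}]
Fix $n$ and put $\delta=t/n$. Let $f_k=f(k\delta)$ for $0\leq k<n$, and let $f_n=f_0$. Let $\Lambda$ be a cube, let $\Pi$ be an independent Poisson process of intensity $\lambda$, and set
\[
O=\{z\in\Lambda:(z+D)\cap\Pi=\emptyset\}.
\]
Let $Q$ be the Hilbert--Schmidt operator on $L^2(\R^d)$ given by $Q\phi=p_{\delta/2}*(\1_O\,\phi)$. With the convention $z_n=z_0$, we have
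\begin{align*}
p_t(0)\int\P\big(x+\beta(k\delta)+f_k\in O\ \ \forall k<n\,\big|\,\Pi\big)\,dx
&=\int_{O^n}\prod_{k<n}p_\delta(z_{k+1}-z_k-f_{k+1}+f_k)\,dz\\
&=\tr\prod_{k<n}(Q^*S_kQ),
\end{align*}
where the $S_k$ are translations, and hence unitary. By H\"older's inequality for Schatten norms \cite[Chapter~2]{Simon}, the trace is at most $\|Q\|_{2n}^{2n}=\tr((Q^*Q)^n)$. This is its value for $f=0$.

We now average over $\Pi$, divide by $p_t(0)\vol(\Lambda)$ and let $\Lambda\uparrow\R^d$. By bounded convergence,
\[
\E\left[e^{-\lambda\,\vol(\cup_{k<n}(\beta(k\delta)+f(k\delta)+D))}\right]\leq\E\left[e^{-\lambda\,\vol(\cup_{k<n}(\beta(k\delta)+D))}\right].
\]
The union on the left is contained in the full sausage with drift. Since $D$ is open, the union on the right increases to the full sausage as $n\to\infty$ along powers of $2$. This proves the inequality. The statement on expectations follows because $(1-e^{-\lambda x})/\lambda\uparrow x$ as $\lambda\downarrow0$.
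\end{proof}

The last part combines two classical theorems, in the spirit of the work of Paouris and Pivovarov \cite{PP} on convex hulls of independent points.

\begin{proof}[\textbf{Proof of (d)}]
Rogers and Shephard \cite{RS} proved that for points $x_i$, real numbers $c_i$ and a vector $e$, the volume of $\conv\{x_i+\lambda c_ie:i\leq n\}$ is a convex function of $\lambda$. So $\vol(\conv\{x_1,\dots,x_n\})$ is a convex function of the vector of $j$-th coordinates of the points, when the other coordinates are fixed. It is also even in this vector, by reflection.

Anderson's inequality \cite{Anderson} states that $\P(N+z\in C)\leq\P(N\in C)$ for a centered Gaussian vector $N$, a closed symmetric convex set $C$ and any $z$. The coordinates of $\xi$ are independent. Conditioning on all but one of them, we can therefore remove the coordinates of $f$ one at a time. For any times $s_1,\dots,s_n\in[0,t]$ and any $\alpha$, this gives
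\[
\P\big(\vol(\conv\{\xi(s_i)+f(s_i):i\leq n\})\leq\alpha\big)\leq\P\big(\vol(\conv\{\xi(s_i):i\leq n\})\leq\alpha\big).
\]
The left side is at least $\P(\vol(\conv((\xi+f)[0,t]))\leq\alpha)$. Along a dense sequence of times, the right side decreases to $\P(\vol(\conv(\xi[0,t]))\leq\alpha)$.
\end{proof}

\section{Concluding Remarks and Questions}\label{sec:conclusion}

\begin{enumerate}
\item
In the detection problem of \cite{PSSS}, the points of a Poisson process of intensity $\lambda$ perform independent Brownian motions. If $T^K_{\mathrm{det}}$ is the first time one of them lies in $K$, then
\[
\P(T^K_{\mathrm{det}}>t)=\exp(-\lambda\,m_t(K)).
\]
For $d\geq3$, targets of equal capacity are detected at the same exponential rate. Theorem~\ref{thm:main} says that among them the ball has the stochastically smallest detection time. By \eqref{eq:PS}, among targets of equal volume it has the largest.

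\item
For a bounded open set $A$, define $r_t$ by $m_t(A)=m_t(\B(0,r_t))$. Inequality \eqref{eq:PS} and Theorem~\ref{thm:main} together state that $r_0\leq r_t\leq r(A)$. Is $r_t$ nondecreasing in $t$? This would contain both inequalities. We have not been able to prove it.

\item
The sets in Theorem~\ref{thm:questions}(a) vary with time, and we do not know whether stochastic domination holds for a fixed set. Even the following weaker statement is open to us. If $D$ is open and $B$ is a ball of the same volume, is
\[
\E\left[e^{-\lambda\,\vol(W_t(D))}\right]\leq\E\left[e^{-\lambda\,\vol(W_t(B))}\right]\quad\text{for all }\lambda,t>0\,?
\]

\item
The example in Theorem~\ref{thm:questions}(b) relies on the asymmetry of $D$. Does a drift increase the expected volume of the sausage whenever $D$ is convex and centrally symmetric?
\end{enumerate}

\end{document}
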